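\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\title{Rate of Escape on Free Products and Graph Products of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take the free product, or more generally a graph product, of a finite or countable family of arbitrary Markov chains, and let a stationary ergodic sequence select the factor that moves at each step. We prove that the rate of escape with respect to the block length always exists and is constant. If the selections are independent, or if the factors are lazy, it vanishes exactly when the mean return times of the factors satisfy Shearer's inequalities from the Lov\'asz local lemma. For independent selections we also give a formula for it, and we determine the connected graphs over which positive speed always implies a central limit theorem.
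\end{abstract}

\maketitle

\section{Introduction}

Let $(Z_n)_{n\ge0}$ be a random walk on a set of words, and let $\ell(Z_n)$ be the number of letters, or blocks, at time $n$. One would like to know whether $\ell(Z_n)/n$ converges to a constant $\ell$, the \emph{rate of escape}, whether this constant is positive, and what its value is. We study these questions for walks assembled from Markov chains $P_i$, $i\in\I$, by a \emph{graph product}. Here a graph on $\I$ prescribes which pairs of factors do not commute, and the complete graph gives the free product.

If the factors are random walks on groups, the limit exists by Kingman's subadditive ergodic theorem \cite{kingman}. Mairesse and Math\'eus \cite{MM} computed it for free products of cyclic groups. Vershik, Nechaev and Bikbov \cite{VNB} studied it on locally free groups, and Chawla \cite{chawla} gave effective lower bounds on graph products of groups. For general factors the block length is not a subadditive process, and other arguments are needed.

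Our starting point is the theorem of Gilch \cite{gilch07}. He proved that $\ell$ exists, and computed it, for a free product of finitely many chains, where the moving factor is chosen independently at each step. He assumed that the Green function of the product has radius of convergence greater than $1$. Later work obtained the asymptotic entropy \cite{gilch11}, central limit theorems with analytic variance \cite{gilch25}, and a law of large numbers for cone-additive functions (Gilch and Oppelmayer \cite{GO}). These results also concern finitely many free factors and make the same assumption. Their proofs use the cut points of the free product, which graph products lack in general.

We remove all of these restrictions. Section \ref{products} sets up the model. In Section \ref{existence} we show that $\ell$ exists and is constant for \emph{every} countable graph product of Markov chains and \emph{every} stationary ergodic choice of the moving factors (Theorem \ref{lln}). For independent choices we obtain a formula (Theorem \ref{formula}). In Section \ref{energy} we decide when $\ell$ is positive. Let $m_i\in(1,\infty]$ be the mean return time of $P_i$ to its root, and for finite $J\subseteq\I$ put
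\begin{equation}\label{DJ}
D_J:=\sum_{C}(-1)^{|C|}\prod_{i\in C}\Bigl(1-\frac1{m_i}\Bigr),
\end{equation}
where $C$ runs through the sets of pairwise commuting indices in $J$, including the empty set. If the choices are independent, or if the factors are lazy, then
\[
\ell>0\quad\Longleftrightarrow\quad D_J<0\ \text{ for some finite }J\subseteq\I
\]
(Theorem \ref{criterion}). In Section \ref{regeneration} we consider independent choices over a connected graph. We show that $\ell>0$ implies the central limit theorem, for all factors and weights, if and only if the graph has a finite dominating set. Section \ref{free} returns to free products, with finitely or infinitely many factors. There Gilch's assumption is equivalent to $\sum_i(1-1/m_i)>1$, and the short formula that he derived for groups holds for all chains. Section \ref{examples} contains examples, and Section \ref{remarks} treats longer steps and the graph distance.

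The polynomials \eqref{DJ} are those of Shearer's optimal form of the Lov\'asz local lemma \cite{shearer,SS}. They also govern the atoms of graph products of von Neumann algebras; see Raum and Skalski \cite{RS} and Charlesworth and Jekel \cite{CJ}. Other borrowed ideas are credited where they are used.

\section{Graph Products}\label{products}

\subsection{Graph Products and Random Walks}

Let $\I$ be the vertex set of a finite or countable simple graph, with adjacency relation $\sim$. Two distinct non-adjacent indices are said to \emph{commute}. For $i\in\I$ let $P_i=(p_i(u,v))$ be a stochastic matrix on a finite or countable set $V_i$ with root $o_i$. The $V_i$ are disjoint, and $V_i^\times:=V_i\setminus\{o_i\}$. We exclude only the trivial factors with $p_i(o_i,o_i)=1$. Let $\tau_i\in\NN\cup\{\infty\}$ be the first return time of $P_i$ to $o_i$, and set
\[
m_i:=\EE\tau_i,\qquad q_i:=m_i-1\in(0,\infty],\qquad b_i:=1-1/m_i\in(0,1].
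\]

The elements of $V_i^\times$ are the letters of \emph{type} $i$. Two finite words are identified if they differ by exchanges of neighbouring letters of commuting types. A word is \emph{reduced} if between any two letters of the same type there is a letter of an adjacent type. The \emph{graph product} $V$ is the set of reduced words, and $o$ is the empty word. The letters of $x\in V$ are its \emph{blocks}. Their number is the \emph{block length} $\ell(x)$, and $\ell_i(x)$ counts those of type $i$.

It helps to view $x$ as a heap of pieces \cite{viennot}. Declare a block to lie \emph{below} every later block of equal or adjacent type, and take the transitive closure. The words representing $x$ are the linear extensions of this partial order. Hence a factorization $x=yz$ is the same as a splitting of the blocks into a lower set and an upper set. We say that $x$ \emph{begins} (\emph{ends}) \emph{with} $i$ if it has a minimal (maximal) block of type $i$. For $x,y\in V$, the concatenation $xy$ is reduced if and only if there is no $i$ with which $x$ ends and $y$ begins.

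If $x$ does not end with $i$, we call $xV_i=\{xv: v\in V_i\}$ an \emph{$i$-coset}, where $xo_i:=x$. The $i$-cosets partition $V$. We lift $P_i$ to a stochastic matrix $\bar P_i$ on $V$ which preserves each of them, by $\bar P_i(xu,xv):=p_i(u,v)$. This is the Markov chain version of M\l otkowski's product of operators \cite{mlot}.

A \emph{schedule} is a stationary ergodic sequence $\omega=(\omega_n)_{n\in\ZZ}$ in $\I$ with $\alpha_i:=\PP[\omega_1=i]>0$ for all $i$. The shift of sequences is denoted by $S$. Given $\omega$, the random walk starts at $Z_0=o$ and makes its $n$-th step according to $\bar P_{\omega_n}$. We write $\PP^\omega$ and $\EE^\omega$ for probability and expectation given $\omega$. The schedule is \emph{independent} if the $\omega_n$ are i.i.d. In that case $(Z_n)$ is the Markov chain with transition matrix
\[
P=\sum_{i\in\I}\alpha_i\bar P_i ,
\]
and over a finite complete graph it is the walk of \cite{gilch07}.

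\subsection{The Life of a Block}\label{life}

Given $\omega$, let $e_n$, $n\in\ZZ$, be independent, where $e_n$ is an excursion of $P_{\omega_n}$ from its root, of duration $t_n\in\NN\cup\{\infty\}$. Construct the walk as follows. If $Z_{n-1}$ ends with $\omega_n$, its maximal block of that type makes the next step of the excursion which it carries, and is \emph{erased} if this step leads to the root. Otherwise we call the time $n$ \emph{fresh}. At a fresh time nothing happens if $t_n=1$. If $t_n\ge2$, a block is \emph{born} which carries $e_n$ and has made its first step. By the Markov property of the excursions, this process has the correct law. A block that is never erased is \emph{permanent}.

Births, erasures and the order of the blocks are functions of the stationary sequence $\eta=(\eta_n)_{n\in\ZZ}$, where $\eta_n:=(\omega_n,t_n)$. In studying them we may therefore replace $P_i$ by any chain with the same law of $\tau_i$. One such chain is the \emph{age chain}. Its states are the integers $k\ge0$ with $\PP[\tau_i>k]>0$, and its root is $0$. It moves from $k$ to $k+1$ with probability $\PP[\tau_i>k+1\mid\tau_i>k]$, and to $0$ otherwise.

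Let $\Pi_i$ be the set of words, including $o$, that begin with no type other than $i$. We call them \emph{pyramids}. A $j$-coset $xV_j$ that meets $\Pi_i$ either lies in $\Pi_i$ or meets it only in $x$. Define a stochastic matrix $Q_j$ on $\Pi_i$ which agrees with $\bar P_j$ on cosets of the first kind and has $Q_j(x,x)=1$ at all other points. Its dependence on $i$ is suppressed.

For $n\in\ZZ$ and $i=\omega_n$, the \emph{pyramid process} $(Y^n_k)_{k\ge n-1}$ starts at $Y^n_{n-1}=o$ and follows the construction above, except that births leading out of $\Pi_i$ are omitted. Its transition matrices are $Q_{\omega_n},Q_{\omega_{n+1}},\dots$. Put
\[
\sigma_n:=\inf\{k\ge0: Y^n_{n+k}=o\}.
\]
This is a fixed function of $(\eta_n,\eta_{n+1},\dots)$.

\begin{Lemma}\label{pyramid}
Suppose that a block of the walk is born at time $n$. Then it is erased at time $n+\sigma_n$, and for $n\le k<n+\sigma_n$ this block and the blocks above it in $Z_k$ form the word $Y_k^n$.
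\end{Lemma}

\begin{proof}
We use induction on $k$. Write $Z_k=xy$, where $y=Y^n_k$ consists of our block and those above it, and let $j=\omega_{k+1}$. If $j$ commutes with all types in $y$, the step changes no block of $y$, and a newborn block is not above ours. The pyramid process does not move either. Otherwise $y$ has a block of type equal or adjacent to $j$. All blocks of $x$ of type $j$ lie below this block, so $xy$ ends with $j$ if and only if $y$ does. A newborn block lies above it. Thus both processes make the same step.
\end{proof}

We shall measure the chance of a permanent block by
\[
\vartheta_i(\omega):=\one_{[\omega_1=i]}\,\PP^\omega[\sigma_1=\infty],\qquad \theta_i:=\EE\,\vartheta_i(\omega).
\]

\section{Point Shift Technique}\label{existence}

In this section we prove that the rate of escape exists. Subadditivity is replaced by the following lemma. The invariant measure on bi-infinite trajectories which appears in its proof was used by Chaika and Krishnan \cite{CK} for stationary coalescing walks.

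\begin{Lemma}\label{shift}
Let $S$ be an invertible measure preserving map of a probability space $(\Omega,\PP)$, and let $r:\Omega\to\NN\cup\{\infty\}$ be measurable. For $\eta\in\Omega$ put $\varphi(n):=n+r(S^n\eta)$ and $\varphi(\infty):=\infty$. Then almost surely every orbit $O=\{\varphi^k(n):k\ge0\}$, $n\in\ZZ$, has a density $\lim_{N\to\infty}|O\cap[1,N]|/N$.
\end{Lemma}

\begin{proof}
An orbit that reaches $\infty$ has density $0$. Let $\Omega_0$ be the event that the orbit of $0$ does not reach $\infty$, and define $F:\Omega_0\to\Omega_0$ by $F\eta=S^{r(\eta)}\eta$. The sets $\Omega_k:=F^k(\Omega_0)$ are measurable and decrease to a set $\Omega_\infty$ with $F(\Omega_\infty)\subseteq\Omega_\infty$. Splitting according to the value of $r$ gives
\begin{equation}\label{transport}
\int_A g\circ F\,d\PP=\int g(\eta)\,|F^{-1}(\eta)\cap A|\,d\PP(\eta)
\end{equation}
for measurable $A\subseteq\Omega_0$ and $g\ge0$. In particular $F^{-1}(\eta)$ is almost surely finite. A point of $\Omega_\infty$ has a preimage in each $\Omega_k$, so almost every such point has one in $\Omega_\infty$. Now \eqref{transport} with $A=\Omega_\infty$ and $g=1$ shows that this preimage is almost surely unique. By \eqref{transport} again, $F$ preserves the restriction of $\PP$ to $\Omega_\infty$.

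By Birkhoff's theorem for non-negative functions, $\varphi^k(0)/k=\frac1k\sum_{s<k}r(F^s\eta)$ converges in $[1,\infty]$ almost everywhere on $\Omega_\infty$. Hence every orbit that meets $\{n:S^n\eta\in\Omega_\infty\}$ has a density. Any other orbit that avoids $\infty$ lies in $\{n:S^n\eta\in\Omega_k\setminus\Omega_\infty\}$ after $k$ steps. The density of this set is the conditional probability of $\Omega_k\setminus\Omega_\infty$ given the $S$-invariant sets, which tends to $0$ as $k\to\infty$. So such an orbit has density $0$.
\end{proof}

\begin{Prop}\label{density}
Almost surely, the birth times of the permanent blocks of type $i$ have a density, and $\ell_i(Z_n)/n$ converges to it.
\end{Prop}

\begin{proof}
If $\omega_0=i$ and $\sigma_0=\infty$, let $r(\eta)$ be the first positive time at which a permanent block of type $i$ is born in $Y^0$. Put $r(\eta)=\infty$ if there is none, and in all other cases. A permanent block of type $i$ lies below all blocks of type $i$ born after it. By Lemma \ref{pyramid}, the set of birth times in question is therefore empty or an orbit of $\varphi$, and Lemma \ref{shift} applies.

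For each $K$, the number of non-permanent blocks of $Z_n$ is at most
\[
K+|\{1\le k\le n: K<\sigma_k<\infty\}|.
\]
Birkhoff's theorem, followed by $K\to\infty$, shows that this number is $o(n)$.
\end{proof}

Different orbits in Lemma \ref{shift} may have different densities, so we still have to show that the limit is constant. For this we let the factors act from the left. Let $\check x$ be the word $x$ read backwards, and put $\tilde P_i(x,y):=\bar P_i(\check x,\check y)$. For free products the next lemma is the familiar relation between left and right operators in free probability \cite{voiculescu}. A similar reversal symmetry is used for walks on Hecke algebras \cite{bufetov}.

\begin{Lemma}\label{commute}
For all $i,j\in\I$ we have $\tilde P_i\bar P_j=\bar P_j\tilde P_i$ and $\delta_o\tilde P_i=\delta_o\bar P_i$.
\end{Lemma}

\begin{proof}
The second identity is clear. Every word lies in a set $V_ixV_j$, where $x$ neither begins with $i$ nor ends with $j$. If $i=j$ and all types in $x$ commute with $i$, then the word lies in $V_ix=xV_i$, on which both matrices act as $P_i$. In every other case no $ux$ with $u\in V_i$ ends with $j$, and no $xv$ with $v\in V_j$ begins with $i$. Then $(u,v)\mapsto uxv$ embeds $V_i\times V_j$ in $V$, and the two matrices act on the image as $P_i\otimes\Id$ and $\Id\otimes P_j$.
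\end{proof}

\begin{Th}\label{lln}
For every graph product and every schedule there are constants $\ell_i$, $i\in\I$, such that almost surely
\[
\frac{\ell_i(Z_n)}n\longrightarrow\ell_i\quad\text{for all }i,\qquad\text{and}\qquad\frac{\ell(Z_n)}n\longrightarrow\ell:=\sum_{i\in\I}\ell_i .
\]
\end{Th}

\begin{proof}
We may assume that the factors are age chains. Then $\delta_0P_j^k$ is supported in $\{0,\dots,k\}$ and has positive mass at $k$, for every state $k$. So for each $v\in V_j$ there is a real polynomial $f_v$ with $\delta_v=\delta_0f_v(P_j)$. For a word $x=v_1\cdots v_s$ with types $j_1,\dots,j_s$ we obtain
\[
\delta_x=\delta_o\,f_{v_s}(\tilde P_{j_s})\cdots f_{v_1}(\tilde P_{j_1})=\sum_M c_M\,\delta_oM .
\]
This is a finite sum over products $M$ of matrices $\tilde P_j$. The $c_M$ may be negative, but comparing total masses gives $\sum_Mc_M=1$.

Let $u$ be the function $x\mapsto\ell_i(x)$. Then $|Mu-u|$ is at most the number of factors in $M$. If $R$ is any product of matrices $\bar P_j$, Lemma \ref{commute} gives $Ru(x)=\sum_Mc_M\,RMu(o)$. Therefore
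\begin{equation}\label{start}
|Ru(x)-Ru(o)|\le C_x ,
\end{equation}
where $C_x$ does not depend on $R$.

Let $X:=\lim\ell_i(Z_n)/n\in[0,1]$ and $L(\omega):=\EE^\omega X$. By bounded convergence and \eqref{start}, for almost all $\omega$ and all $k$,
\[
\EE^\omega[X\mid Z_0,\dots,Z_k]=\lim_{n\to\infty}\frac1n\bar P_{\omega_{k+1}}\cdots\bar P_{\omega_n}u(Z_k)=L(S^k\omega).
\]
Taking expectations gives $L(S^k\omega)=L(\omega)$, so $L$ is constant by ergodicity. Letting $k\to\infty$ gives $X=L$ by martingale convergence.

Finally, for finite $J$ the sum $\sum_{i\notin J}\ell_i(Z_n)$ is at most the number of $k\le n$ with $\omega_k\notin J$. Divided by $n$, this number tends to $\sum_{i\notin J}\alpha_i$. Hence we may sum the limits over $i$.
\end{proof}

Given $\omega$, the variables $Z_k$ and $\sigma_{k+1}$ are independent. Counting permanent blocks in expectation, we get from Proposition \ref{density}
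\begin{equation}\label{cesaro}
\ell_i=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\EE\Bigl[\PP^\omega[Z_k\text{ does not end with }i]\;\vartheta_i(S^k\omega)\Bigr]\le\theta_i .
\end{equation}
Let $\nu_i$ be the probability that $Z_n$ begins with $i$ for all large $n$. Let $C_i$ be the set of words, including $o$, all of whose types commute with $i$, and put $g_i:=\sum_{n\ge0}\PP[Z_n\in C_i]\in[1,\infty]$. Throughout, $0\cdot\infty=0$.

\begin{Th}\label{formula}
If the schedule is independent, then $\nu_i=\theta_ig_i$ and $\ell_i=\theta_i(1-\nu_i)$. Thus
\[
\ell=\sum_{i\in\I}\frac{\nu_i(1-\nu_i)}{g_i}.
\]
\end{Th}

\begin{proof}
The blocks below a given block do not change during its life. So a block of type $i$ born at time $k$ is minimal if and only if $Z_{k-1}\in C_i$. The number $\nu_i$ is the probability that one such block is permanent, and at most one can be. Hence $\nu_i=\theta_ig_i$.

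If $\theta_i=0$, then $\ell_i=0$ by \eqref{cesaro}. Otherwise $g_i<\infty$, and by dominated convergence
\[
\PP[Z_n\text{ begins with }i]=\sum_{k=1}^n\PP[Z_{k-1}\in C_i]\;\PP[\omega_1=i,\ \sigma_1>n-k]\longrightarrow g_i\theta_i=\nu_i .
\]
Lemma \ref{commute} gives $\delta_oP^n=\delta_o(\sum_j\alpha_j\tilde P_j)^n$, so $Z_n$ and $\check Z_n$ have the same law. Therefore $\PP[Z_n\text{ ends with }i]\to\nu_i$ as well. Since $Z_k$ is independent of $(\omega_{k+1},\sigma_{k+1})$, the claim follows from \eqref{cesaro}.
\end{proof}

\section{Energy Technique}\label{energy}

We now decide when $\ell>0$. We first relate the numbers $D_J$ to the growth of $\Pi_i$, and then relate this growth to the survival of the pyramid process.

\subsection{Growth of the Pyramids}

Give each letter $v$ a weight $\mu(v)\in(0,\infty)$ such that $\mu(V_j^\times)=q_j$ for all $j$. The weight of a word is the product of the weights of its blocks. Let $A_i$ be the set of words, including $o$, that have no block of type $i$ and begin only with types adjacent to $i$. Put
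\[
a_i:=\mu(A_i),\qquad\lambda_i:=q_i(a_i-1).
\]
Then $\lambda_i$ is a power series in the $q_j$ with non-negative coefficients and no constant term, and we take this series as its definition for arbitrary values of the $q_j$.

Every $x\in\Pi_i$ with $\ell_i(x)=k\ge1$ has a unique factorization
\begin{equation}\label{factor}
x=v_1y_1\cdots v_ky_k,\qquad v_s\in V_i^\times,\quad y_s\in A_i,\quad y_1,\dots,y_{k-1}\ne o .
\end{equation}
Namely, $v_sy_s\cdots v_ky_k$ consists of the $s$-th block of type $i$ and all blocks above it. Conversely, every such product is reduced and lies in $\Pi_i$. Hence
\begin{equation}\label{sphere}
\mu\{x\in\Pi_i:\ell_i(x)=k\}=q_ia_i\lambda_i^{k-1}.
\end{equation}
Write $V(J)$ for the set of words with types in $J$. Cutting off the lowest block of type $i$ together with the blocks above it gives the partition
\begin{equation}\label{partition}
V=\bigsqcup_{y\in V(\I\setminus\{i\})}y\,\Pi_i .
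\end{equation}

The next lemma is a form of the classical relation between heaps, growth series of graph products and Shearer's polynomials \cite{viennot,chiswell,SS}. We include a proof because we need the boundary case and infinite weights.

\begin{Lemma}\label{shearer}
We have $\lambda_i\le1$ for all $i\in\I$ if and only if $D_J\ge0$ for all finite $J\subseteq\I$.
\end{Lemma}

\begin{proof}
For finite $J\ni i$, let $a_i(J)$ and $\lambda_i(J)$ be the corresponding numbers for $V(J)$. Suppose first that all $q_j$ are finite. We claim that the following are equivalent:
\begin{itemize}
\item[(a)] $D_J>0$ for all finite $J$;
\item[(b)] $\lambda_i(J)<1$ for all finite $J$ and all $i\in J$.
\end{itemize}
Assuming either one, we show by induction on $|J|$ that both hold for $J$ and that $\mu(V(J))=1/D_J$. This is clear for $J=\emptyset$. Let $i\in J$, $K=J\setminus\{i\}$ and $L=\{j\in K:j\not\sim i\}$. In a word of $V(K)$, split off the upper set generated by the blocks of types adjacent to $i$. This gives a bijection between $V(K)$ and $V(L)\times(A_i\cap V(J))$. So $a_i(J)=D_L/D_K$, and
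\[
D_J=D_K-b_iD_L=D_K\bigl(1-b_ia_i(J)\bigr)=D_K\,\frac{1-\lambda_i(J)}{1+q_i}.
\]
Thus $D_J>0$ if and only if $\lambda_i(J)<1$. In that case \eqref{sphere} and \eqref{partition} give
\[
\mu(V(J))=\frac1{D_K}\Bigl(1+\frac{q_ia_i(J)}{1-\lambda_i(J)}\Bigr)=\frac1{D_K}\cdot\frac{1+q_i}{1-\lambda_i(J)}=\frac1{D_J},
\]
which completes the induction.

In the general case, replace each $b_j$ by $tb_j$ with $0<t<1$, and mark the new quantities with a superscript $t$. The numbers $q_j^t=tb_j/(1-tb_j)\le tq_j$ are finite and increase to $q_j$ as $t\uparrow1$. If all $\lambda_i\le1$, then $\lambda_i^t(J)\le t\lambda_i<1$. Hence $D_J^t>0$, and $D_J\ge0$ in the limit. Conversely, if all $D_J\ge0$, then
\[
D^t_J=\sum_{K\subseteq J}t^{|K|}(1-t)^{|J\setminus K|}D_K\ge(1-t)^{|J|}>0 .
\]
Hence $\lambda_i^t(J)<1$, and $\lambda_i\le1$ by monotone convergence as $t\uparrow1$ and $J\uparrow\I$.
\end{proof}

\subsection{Survival of the Pyramids}

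Call $P_j$ \emph{lazy} if $\inf_vp_j(v,v)>0$. No uniformity in $j$ is required. Write $P_j=\varepsilon_j\Id+(1-\varepsilon_j)P_j'$ with $P_j'$ stochastic and $0\le\varepsilon_j<1$. The choice $\varepsilon_j=0$ is always allowed, and we take $\varepsilon_j>0$ whenever laziness is assumed. The return time $\tau'_j$ of $P'_j$ determines the law of $\tau_j$. It has the same mean, because $P_j$ starts an excursion of $P_j'$ with probability $1-\varepsilon_j$, and each later step then takes mean time $1/(1-\varepsilon_j)$. So we may assume that $P'_j$ is an age chain.

Give its state $k$ the weight $\mu(k):=\PP[\tau_j'>k]$. Then the root has weight $1$, $\mu(V_j^\times)=q_j$, and $\mu P_j\le\mu$ on $V_j$. Consequently $\mu\bar P_j\le\mu$ on $V$ and $\mu Q_j\le\mu$ on $\Pi_i$. Norms and inner products refer to the real space $L^2(\mu)$.

Let $Q$ be any stochastic matrix with $\mu Q\le\mu$ and diagonal entries at least $\varepsilon$. Its one-step variance satisfies
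\begin{equation}\label{variance}
\Gamma_Qf(x):=Q(f^2)(x)-(Qf(x))^2\ \ge\ \varepsilon\sum_yQ(x,y)\bigl(f(x)-f(y)\bigr)^2,
\end{equation}
because it equals $\frac12\sum_{y,y'}Q(x,y)Q(x,y')(f(y)-f(y'))^2$. Define the \emph{energy} $\mathcal E_Q(f):=\sum_{x,y}\mu(x)Q(x,y)(f(x)-f(y))^2$. Summing \eqref{variance} and using Jensen's inequality, we get
\begin{equation}\label{loss}
\|f\|^2-\|Qf\|^2\ \ge\ \varepsilon\,\mathcal E_Q(f)\ \ge\ \varepsilon\,\|f-Qf\|^2 .
\end{equation}
In particular $\|Q\|\le1$.

\begin{Lemma}\label{hardy}
If $\lambda_i>1$, there are a finite set $J\subseteq\I$ and a constant $C$ such that
\[
\|f\|^2\le C\sum_{j\in J}\mathcal E_{Q_j}(f)\qquad\text{for all }f\in L^2(\Pi_i,\mu).
\]
The same inequality holds on $L^2(V,\mu)$ with $\bar P_j$ in place of $Q_j$.
\end{Lemma}

\begin{proof}
Let $X$ be the set of words in $\Pi_i$ that do not end with $i$. The set $\{vy:v\in V_i^\times,\ y\in A_i\setminus\{o\}\}$ has weight $\lambda_i$, so it has a finite subset $T$ with $\mu(T)>1$. By \eqref{factor}, the map $(x,w)\mapsto xw$ is an injection of $X\times T$ into $X$. The triangle inequality in $L^2(X\times T,\mu\otimes\mu)$ gives
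\begin{equation}\label{minkowski}
\sqrt{\mu(T)}\;\|f\one_X\|\le\|f\one_X\|+\Bigl(\sum_{w\in T}\mu(w)\sum_{x\in X}\mu(x)\bigl(f(x)-f(xw)\bigr)^2\Bigr)^{1/2}.
\end{equation}
Each $w\in T$ is reached by a path $o=w_0,w_1,\dots,w_s=w$ in $\Pi_i$ which creates the blocks of $w$ in turn and brings each to its age. If the step from $w_t$ to $w_{t+1}$ has type $j$, then for $x\in X$
\[
\mu(xw_t)\,Q_j(xw_t,xw_{t+1})=\mu(x)\cdot\mu(w_t)\,Q_j(w_t,w_{t+1})>0 .
\]
As $x\mapsto xw_t$ is injective, $\sum_{x\in X}\mu(x)(f(xw_t)-f(xw_{t+1}))^2$ is at most a constant times $\mathcal E_{Q_j}(f)$. Only finitely many steps occur, so \eqref{minkowski} gives the required bound for $\|f\one_X\|^2$.

Next fix $j\sim i$, and let $v\in V_j^\times$ have age $1$. The map $x\mapsto xv$ is an injection of $\Pi_i\setminus X$ into $X$. It multiplies weights by $\mu(v)$, and $Q_j(x,xv)=p_j(o_j,v)>0$. Hence $\|f\one_{\Pi_i\setminus X}\|^2\le C'(\|f\one_X\|^2+\mathcal E_{Q_j}(f))$. This proves the first claim.

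For the second, note that $\bar P_j(yx,yx')\ge Q_j(x,x')$ for distinct $x,x'\in\Pi_i$ and $y$ as in \eqref{partition}. Apply the first claim to $x\mapsto f(yx)$, multiply by $\mu(y)$, and sum over $y$.
\end{proof}

For $x\in\Pi_i$, let $h_\omega(x)$ be the probability that the chain which starts at $x$ and moves by $Q_{\omega_1},Q_{\omega_2},\dots$ is never at $o$. Then $h_\omega(o)=0$ and
\begin{equation}\label{harmonic}
Q_{\omega_1}h_{S\omega}=h_\omega+\vartheta_i(\omega)\one_o .
\end{equation}

\begin{Prop}\label{super}
If all factors are lazy and $\lambda_i>1$, then $\theta_i>0$ and $\ell_i>0$.
\end{Prop}

\begin{proof}
Take $J$ from Lemma \ref{hardy}. By ergodicity there is a string $(j_1,\dots,j_s)$ which contains all elements of $J$ and occurs in $\omega$ with positive frequency. We claim that $\|Q_{j_1}\cdots Q_{j_s}\|<1$. Otherwise there are unit vectors $f_n$ with $\|Q_{j_1}\cdots Q_{j_s}f_n\|\to1$. Then $\|Q_{j_s}f_n\|\to1$, and \eqref{loss} gives $\mathcal E_{Q_{j_s}}(f_n)\to0$ and $\|f_n-Q_{j_s}f_n\|\to0$. So we can drop the last matrix and repeat the argument. We find $\mathcal E_{Q_j}(f_n)\to0$ for all $j\in J$, contrary to Lemma \ref{hardy}.

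It follows that $\|Q_{\omega_1}\cdots Q_{\omega_n}\|$ decays exponentially for almost all $\omega$. Therefore
\[
0\le1-h_\omega\le\sum_{n\ge0}Q_{\omega_1}\cdots Q_{\omega_n}\one_o\in L^2(\Pi_i,\mu).
\]
Since $\mu(\Pi_i)=\infty$ by \eqref{sphere}, there is an $x$ with $h_\omega(x)>0$. The word $x$ can be reached from $o$ within $\Pi_i$, every type occurs infinitely often in the past of $\omega$, and the factors are lazy. So for some $n$ the chain started at $o$ at time $-n$ is at $x$ at time $0$ with positive probability. It then has a last visit to $o$ with positive probability, which means that $\vartheta_i(S^{-k}\omega)>0$ for some $k$. Hence $\theta_i>0$.

Fix $j\sim i$. As $j$ occurs in the past of almost every $\omega$, there is an event
\[
E=[(\omega_{1-s},\dots,\omega_0)=(j,i_2,\dots,i_s)]\qquad\text{with}\qquad\EE[\one_E\vartheta_i]>0 .
\]
From any word, a step of type $j$ leads to a word ending with $j$ with probability at least $\min\{\varepsilon_j,1-p_j(o_j,o_j)\}$. The walk rests during subsequent steps of types $i_2,\dots,i_s$ with probability at least $\varepsilon_{i_2}\cdots\varepsilon_{i_s}$. A word ending with $j$ does not end with $i$. Thus there is a $c>0$ such that
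\[
\PP^\omega[Z_k\text{ does not end with }i]\ge c\,\one_E(S^k\omega)\qquad\text{for }k\ge s,
\]
and \eqref{cesaro} gives $\ell_i\ge c\,\EE[\one_E\vartheta_i]>0$.
\end{proof}

For the converse we use a cut-off argument of Caccioppoli type. It covers the critical case, and it needs no reversibility because the cut-off function is constant on each coset apart from the base point.

\begin{Prop}\label{sub}
If all factors are lazy, $i$ is not isolated and $\lambda_i\le1$, then $\theta_i=\ell_i=0$.
\end{Prop}

\begin{proof}
Since $i$ is not isolated, $a_i>1$. So $\lambda_i\le1$ forces $q_i,a_i<\infty$. For $N\in\NN$ let $f(x):=\max\{1-\ell_i(x)/N,0\}$ on $\Pi_i$. By \eqref{sphere}, its support has weight at most $1+Nq_ia_i$, so all sums below converge absolutely, with bounds independent of $\omega$.

Write $Q=Q_{\omega_1}$, $g=h_{S\omega}$ and $\Gamma=\Gamma_Qg$. Squaring \eqref{harmonic} gives $Q(g^2)-\Gamma=h_\omega^2+\vartheta_i^2\one_o$. We pair this with $f^2$ and take expectations. As $g$ and $h_\omega$ have the same law,
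\begin{equation}\label{cacc}
\EE\,\vartheta_i^2+\EE\langle f^2,\Gamma\rangle=\EE\langle f^2,Q(g^2)-g^2\rangle .
\end{equation}

We estimate the right-hand side coset by coset. Points fixed by $Q$ contribute nothing. Since $\mu Q\le\mu$, the integral of $Q(g^2)-g^2$ over any $\omega_1$-coset of finite weight in $\Pi_i$ is at most $0$. If $\omega_1\ne i$, then $f$ is constant on each such coset, so $\langle f^2,Q(g^2)-g^2\rangle\le0$.

If $\omega_1=i$, then on a coset $xV_i$ we have $f^2=c+d\one_x$, with $c\ge0$ and $0\le d\le2f(x)/N$. The constant $c$ again contributes at most $0$. By $0\le g\le1$, the Cauchy--Schwarz inequality and \eqref{variance}, the remaining term contributes at most
\[
\frac{4\mu(x)f(x)}N\sum_yQ(x,y)|g(y)-g(x)|\le\frac{4\mu(x)f(x)}N\sqrt{\frac{\Gamma(x)}{\varepsilon_i}}\le\mu(x)\Bigl(f(x)^2\Gamma(x)+\frac{4\,\one_{[f(x)>0]}}{\varepsilon_iN^2}\Bigr).
\]
Inserting these bounds in \eqref{cacc} yields
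\[
\EE\,\vartheta_i^2\le\frac{4(1+Nq_ia_i)}{\varepsilon_iN^2}.
\]
Letting $N\to\infty$ gives $\theta_i=0$, and $\ell_i=0$ follows from \eqref{cesaro}.
\end{proof}

\begin{Th}\label{criterion}
Suppose that the schedule is independent or that all factors are lazy. For every non-isolated $i$, the conditions $\ell_i>0$, $\theta_i>0$ and $\lambda_i>1$ are equivalent. Moreover,
\[
\ell>0\quad\Longleftrightarrow\quad D_J<0\ \text{ for some finite }J\subseteq\I .
\]
\end{Th}

\begin{proof}
For lazy factors the first assertion follows from Propositions \ref{super} and \ref{sub}. Now let the schedule be independent. Then $\theta_i$ is the probability that the chain $Q=\sum_j\alpha_jQ_j$ started at $o$ never returns. Replacing each $P_j$ by $(\Id+P_j)/2$ turns $P$ into $(\Id+P)/2$ and $Q$ into $(\Id+Q)/2$. This halves $\ell_i$ and $\theta_i$ and does not change the $m_j$, so we are back in the lazy case.

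An isolated $i$ has $\lambda_i=0$, and $\ell_i=0$ because $\ell_i(Z_n)\le1$. The second assertion now follows from Lemma \ref{shearer} and $\ell=\sum_i\ell_i$.
\end{proof}

\begin{Cor}\label{gap}
Let the schedule be independent and $\lambda_i>1$. Then $\PP[Z_n=o]$ and $\PP[\omega_1=i,\ \sigma_1=n]$ decay exponentially in $n$.
\end{Cor}

\begin{proof}
Use age chains, and put $Q=\sum_j\alpha_jQ_j$ and $Q'=(\Id+Q)/2$. We have $\mathcal E_{Q'}=\frac12\sum_j\alpha_j\mathcal E_{Q_j}$, so $\|Q'\|<1$ by \eqref{loss} and Lemma \ref{hardy}. The binomial theorem gives $Q^n\le(2n+1)(Q')^{2n}$ entrywise. Hence $\PP[\omega_1=i,\ \sigma_1=n]\le Q^{n+1}(o,o)$ decays exponentially. The same argument applies to $P$ on $V$.
\end{proof}

\section{Regeneration Technique}\label{regeneration}

In this section the schedule is independent and the graph is connected. A set of vertices is \emph{dominating} if every vertex belongs to it or has a neighbour in it. All finite graphs and all complete graphs have a finite dominating set. Assume for now that there is such a set and that $\ell>0$. We cut the trajectory into independent pieces, as in \cite{HMM,gilch25}, with a chain of blocks taking the place of a cut point.

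We work with age chains. Choose $i$ with $\lambda_i>1$, and a path $j_1\sim j_2\sim\dots\sim j_d=i$, with $d\ge2$ and repetitions allowed, whose vertices form a dominating set. Let $w$ be the word of types $j_1,\dots,j_d$ with all ages equal to $1$. Call a time $n$ \emph{marked} if blocks of types $j_1,\dots,j_d$ are born at the times $n-d+1,\dots,n$. If moreover the block born at time $n$ is permanent, $n$ is a \emph{regeneration time}. Denote the regeneration times by $T_1<T_2<\dots$, and put
\[
\Delta_k:=T_{k+1}-T_k,\qquad\Lambda_k:=\ell(Z_{T_{k+1}})-\ell(Z_{T_k}).
\]

\begin{Lemma}\label{renewal}
All $T_k$ are finite, and the pairs $(\Delta_k,\Lambda_k)$, $k\ge1$, are i.i.d. Both $T_1$ and $\Delta_1$ have a finite exponential moment.
\end{Lemma}

\begin{proof}
By Lemma \ref{pyramid}, the lifetime $\zeta$ of a newborn block of type $i$ is independent of the past. By Theorem \ref{criterion} and Corollary \ref{gap}, $\beta:=\PP[\zeta=\infty]>0$ and $\PP[n<\zeta<\infty]$ decays exponentially.

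From any word, a marked time occurs within $d+1$ steps with probability bounded below: if the word ends with $j_1$, first let a block of type $j_2$ be born. So the waiting time $W$ for the next marked time has a uniformly exponential tail. Now make successive trials, each of which consists of waiting for a marked time and then watching the newborn block until it is erased. For small $s>0$, each trial satisfies
\[
\EE\bigl[e^{s(W+\zeta)}\one_{[\zeta<\infty]}\bigm|\text{past}\bigr]\le1-\beta/2 .
\]
Summing over the number of failed trials shows that, from any starting point, the time to the next regeneration has a bounded exponential moment. In particular all $T_k$ are finite.

At a marked time $n$ we have $Z_n=xw$. As long as the last block of $w$ survives, so do the other blocks of $w$. Their types are dominating, so no block of $x$ is maximal. During this period, therefore, $Z_{n+k}=xZ'_k$, where $Z'$ moves according to $P$ from $Z'_0=w$. Later marked times can be read off from $Z'$, if the blocks of $w$ are regarded as born at the times $1-d,\dots,0$.

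Call a path $\gamma$ from $w$ of length $|\gamma|\ge1$ \emph{admissible} if the last block of $w$ survives along $\gamma$, the time $|\gamma|$ is marked, and all blocks born at marked times in $(0,|\gamma|)$ are erased along $\gamma$. Write $P(\gamma)$ for the product of the transition probabilities along a path. If a block of type $i$ is permanent, then so are all blocks of type $i$ present at its birth. Hence, for a possible initial path $\gamma_0$ up to $T_1$ and admissible $\gamma_1,\dots,\gamma_k$, the probability that the pieces of the trajectory up to $T_{k+1}$ are $\gamma_0,\dots,\gamma_k$ equals
\[
P(\gamma_0)P(\gamma_1)\cdots P(\gamma_k)\,\beta .
\]
Thus the pieces after $T_1$ are i.i.d., with law $\gamma\mapsto P(\gamma)$. Finally, $\Delta_1$ is distributed as the first positive regeneration time of the walk from $w$, conditioned on an event of probability $\beta$. So it has an exponential moment.
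\end{proof}

\begin{Th}\label{clt}
Let the schedule be independent, let the graph be connected with a finite dominating set, and let $\ell>0$. Then there is a $\varsigma\in(0,\infty)$ such that
\[
\Bigl(\frac{\ell(Z_{\lfloor nt\rfloor})-nt\ell}{\varsigma\sqrt n}\Bigr)_{0\le t\le1}
\]
converges in law to standard Brownian motion. If $\I$ is finite, $\ell$ and $\varsigma^2$ are real-analytic functions of $(\alpha_j)_{j\in\I}$ on the open simplex.
\end{Th}

\begin{proof}
The block length changes by at most $1$ per step, and $\max_{k\le n}\Delta_k=O(\log n)$ almost surely. So $\ell=\EE\Lambda_1/\EE\Delta_1$. Donsker's theorem for the variables $\Lambda_k-\ell\Delta_k$, with the usual random change of time \cite[Section 14]{billingsley}, gives the convergence with
\[
\varsigma^2=\frac{\EE(\Lambda_1-\ell\Delta_1)^2}{\EE\Delta_1},
\]
provided that this number is positive. Starting from $w$, let blocks be born along a path from $i$ to $j_1$ and then along $j_2,\dots,j_d$, taking the first path of positive length, and stop at the first marked time. This is an admissible path with $\Lambda_1=\Delta_1$. So $\varsigma=0$ would imply $\ell=1$. But $\ell<1$, because two consecutive steps of the same type cannot both be births.

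Neither $\lambda_i$ nor the set of admissible paths depends on $\alpha=(\alpha_j)$. For finite $\I$, each $P(\gamma)$ is a homogeneous polynomial in $\alpha$ of degree $|\gamma|$ with non-negative coefficients. So the joint moments of $\Delta_1$ and $\Lambda_1$ are power series in $\alpha$. By Lemma \ref{renewal} they converge absolutely at $(1+\delta)\alpha$ for some $\delta>0$, and hence are analytic near $\alpha$.
\end{proof}

The condition on the graph cannot be weakened.

\begin{Th}\label{noclt}
Let the graph be connected without a finite dominating set, and let every factor be the chain on $\ZZ/2$ that changes state at each step. Then there is an independent schedule for which $\ell>0$ and $(\ell(Z_n)-n\ell)/\sqrt n$ is not tight.
\end{Th}

\begin{proof}
All $b_j$ equal $1/2$, so any connected set $J$ of three vertices has $D_J\in\{-1/4,-1/2\}$. Thus $\ell>0$ for every independent schedule.

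Enumerate $\I$ and put $F_0=\emptyset$. Suppose that the finite set $F_{k-1}$ is given. As no finite set is dominating, we can choose, one vertex at a time, a set $U_k\subseteq\I\setminus F_{k-1}$ of $4^k$ vertices which commute with each other and with $F_{k-1}$. Let $z_k$ be the first vertex outside $F_{k-1}\cup U_k$, and put $F_k=F_{k-1}\cup U_k\cup\{z_k\}$. These sets exhaust $\I$, and all neighbours of $U_k$ lie in $\{z_k,z_{k+1},\dots\}$. Set $\alpha_u=c\,8^{-k}$ for $u\in U_k$ and $\alpha_{z_k}=c\,16^{-k}$, where $c$ normalizes.

Here $V$ is a right-angled Coxeter group and $(Z_n)$ is a random walk on it. Take $n=8^k$ and $Z'=Z_n^{-1}Z_{2n}$, which has the law of $Z_n$. If the sequence in the theorem were tight, then so would be $B_k/\sqrt n$, where
\[
B_k:=\ell(Z_n)+\ell(Z')-\ell(Z_{2n})=\sum_{j\in\I}\bigl(\ell_j(Z_n)+\ell_j(Z')-\ell_j(Z_{2n})\bigr).
\]
Every summand is non-negative. Let $X_k\le4^k$ be the number of $u\in U_k$ that occur exactly once among $\omega_1,\dots,\omega_n$ and exactly once among $\omega_{n+1},\dots,\omega_{2n}$. Then $4^{-k}\EE X_k\to(ce^{-c})^2$, so $\PP[X_k\ge\delta4^k]\ge\delta$ for some $\delta>0$ and all large $k$. With probability $1-O(2^{-k})$ no neighbour of $U_k$ occurs up to time $2n$, and then $B_k\ge2X_k$. Since $4^k=n^{2/3}$, this contradicts tightness.
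\end{proof}

\section{Free Products}\label{free}

Let the graph be complete, with $2\le|\I|\le\infty$, and let the schedule be independent. Put $G(z):=\sum_n\PP[Z_n=o]z^n$ and $G_i(z):=\sum_nP_i^n(o_i,o_i)z^n$. Let $\xi_i$ be the probability that the walk ever makes a step of type $i$ from $o$. For factors without loops this is the number $\xi_i$ of \cite{gilch07}. The second formula below was obtained in \cite[Section 5]{gilch07} for free products of groups.

\begin{Th}\label{freeth}
The following are equivalent:
\begin{itemize}
\item[(a)] $\sum_{i\in\I}(1-1/m_i)>1$;
\item[(b)] $\ell>0$;
\item[(c)] $G$ has radius of convergence greater than $1$;
\item[(d)] $G(1)<\infty$.
\end{itemize}
If they hold, then Theorem \ref{clt} applies, $\nu_i=1-(1-\xi_i)G_i(\xi_i)$, and
\[
\ell=\frac{1-\sum_i\nu_i^2}{G(1)}=\sum_{i\in\I}\alpha_i\,\frac{1-\xi_i}{\xi_i}\,\bigl(1-(1-\xi_i)G_i(\xi_i)\bigr).
\]
\end{Th}

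\begin{proof}
Here $D_J=1-\sum_{j\in J}b_j$, so (a) and (b) are equivalent by Theorem \ref{criterion}. Corollary \ref{gap} shows that (b) implies (c), which implies (d). The probability of never returning to $o$ is $\Theta:=\sum_i\theta_i=1/G(1)$. So (d) gives $\theta_i>0$ for some $i$, and (b) follows from Theorem \ref{criterion}.

Assume these conditions. As $C_i=\{o\}$, Theorem \ref{formula} gives $\nu_i=\theta_i/\Theta$ and $\ell=\Theta\sum_i\nu_i(1-\nu_i)$, which is the first formula. Since $\ell>0$, all $\nu_i$ are less than $1$. At each visit to $o$, the walk makes a step of type $i$ with probability $\alpha_i$, and it leaves for ever by another type with probability $\Theta-\theta_i$. Hence
\begin{equation}\label{xi}
\xi_i=\frac{\alpha_i}{\alpha_i+\Theta-\theta_i}<1,\qquad\alpha_i\,\frac{1-\xi_i}{\xi_i}=\Theta(1-\nu_i).
\end{equation}
In the same way, a maximal block of type $i$ makes a further step with probability $\xi_i$. A block is erased after $\tau_i-1$ such steps, so $\alpha_i-\theta_i=\alpha_i\,\EE\,\xi_i^{\tau_i-1}$. Together with \eqref{xi} this gives
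\[
\frac1{G_i(\xi_i)}=1-\EE\,\xi_i^{\tau_i}=1-\xi_i+\frac{\xi_i\theta_i}{\alpha_i}=\frac{\xi_i\Theta}{\alpha_i}=\frac{1-\xi_i}{1-\nu_i}.
\]
This is the formula for $\nu_i$, and the second formula for $\ell$ follows from \eqref{xi}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Factors without Loops}

Let the schedule be independent, let the graph be connected with $|\I|\ge2$, and let $p_i(o_i,o_i)=0$ for all $i$. Then $b_i\ge1/2$, with equality only if $\tau_i=2$ almost surely. A connected set of three vertices has $D_J\le-1/4$. So $\ell=0$ exactly when there are two factors and $\tau_1=\tau_2=2$.

This happens for the simple random walks on any two finite stars rooted at their centres, whose free product is therefore recurrent. Thus reversibility of the factors does not imply condition (c) of Theorem \ref{freeth}, even if $|V_1|,|V_2|>2$. This is an exception to a remark in \cite[Section 2.1]{gilch07}.

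\subsection{The Product over a Line}

Let $\I=\ZZ$ with $i\sim i+1$, and let all factors have mean return time $m$. Put $b=1-1/m$. Then $D_J$ is the product of the values for the maximal intervals in $J$. The value $d_r$ for an interval of $r$ vertices satisfies $d_r=d_{r-1}-b\,d_{r-2}$ with $d_{-1}=d_0=1$. It stays non-negative exactly when $z^2-z+b$ has real roots. Under the hypothesis of Theorem \ref{criterion} we conclude that
\[
\ell>0\quad\Longleftrightarrow\quad m>4/3 .
\]

\subsection{Periodic Schedules}

The hypothesis of Theorem \ref{criterion} is needed for both implications. Take free products of the chain on $\ZZ/2$ that changes state at each step, and periodic schedules with a uniform random phase. With two factors and period $1,2$, all $D_J$ are non-negative, but $\ell=1$. With three factors and period $1,1,2,2,3,3$, we have $D_\I=-1/2$, but $\ell=0$.

\section{Remarks}\label{remarks}

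\begin{itemize}
\item[I.] Theorem \ref{lln} also covers steps that involve several factors. Let $\kappa$ be a probability measure on non-empty strings of indices with finite mean length $\bar\kappa$, and consider the transition matrix $\sum\kappa(i_1,\dots,i_k)\bar P_{i_1}\cdots\bar P_{i_k}$. The concatenation of i.i.d.\ strings is a stationary ergodic renewal sequence, conditioned on the event of positive probability that a string starts at time $1$. So this walk has the constant rate of escape $\bar\kappa\,\ell$, where $\ell$ belongs to the stationary schedule.

\item[II.] Let the schedule be independent, and suppose that no vertex is isolated. Then the rate of escape also exists, and is constant, for the \emph{Markovian length} $|x|:=\min\{n:P^n(o,x)>0\}$. This length is the sum of the distances of the blocks from the roots of their factors. The contribution $|Z_n|_i$ of type $i$ is at most the number of steps of type $i$, so it is enough to treat each $i$ separately.

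If $\ell_i=0$, then $\theta_i=0$ and $\lambda_i\le1$ by Theorem \ref{criterion}, so $m_i<\infty$. For every $K$,
\[
|Z_n|_i\le K+\sum_{k=1}^nt_k\one_{[\omega_k=i,\ \sigma_k>K]} .
\]
The ergodic theorem and dominated convergence give $|Z_n|_i/n\to0$.

If $\ell_i>0$, let $N_k$ be the birth time of the $k$-th permanent block of type $i$. Then $N_k=n$ means that $Z_{n-1}$ has $k-1$ blocks of type $i$ and does not end with $i$, and that $\omega_n=i$ and $\sigma_n=\infty$. The first two conditions concern the times before $n$, and the last two the times from $n$ on. With Lemma \ref{pyramid} it follows that the $N_k$ cut the sequence $(\omega_n,e_n)$ into i.i.d.\ pieces, of mean length $1/\ell_i$. The $k$-th piece determines the final value $v_k$ of the $k$-th permanent block, and $|v_k|\le N_{k+1}-N_k$. For $N_k\le n<N_{k+1}$, the number $|Z_n|_i$ differs from $|v_1|+\dots+|v_{k-1}|$ by at most $N_{k+1}-N_k$. Hence $|Z_n|_i/n\to\ell_i\,\EE|v_1|$.

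\item[III.] For graphs that are not complete, we do not know how to express the numbers $\nu_i$ and $g_i$ of Theorem \ref{formula} through the generating functions of the factors.
\end{itemize}

\end{document}
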